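# Unraveling freeze-in dark matter and the expansion history with momentum sum rules

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve analytically the *inverse* problem for freeze-in dark matter (DM) in adiabatic alternative cosmologies. The relic density fixes only one combination of cross section and expansion rate, which Bento, Câmara and Seabra mapped with Physics-Informed Neural Networks (PINNs) for power-law cosmologies. We derive their relation exactly and then remove the degeneracy it expresses. The relic density and the DM momentum distribution together determine both the cross section and the entire function $H(T)$, with no parameterization of the cosmology. This holds for the benchmark of those authors and for light DM with a general infrared-dominated pair-production amplitude. The cross section follows from explicit polynomial sum rules, and the velocity dispersion alone gives a sharp bound on it. In the benchmark, if the expansion is standard below $T=m/X$, then $N$ moments fix the cross section with relative error of order $(X/2)^N/(N+1)!$. No method using the same data can improve this rate.

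## 1 Introduction

The cold dark matter (DM) abundance is known to about one percent, $\Omega h^2=0.120\pm0.001$ [1], but its origin is not. In the freeze-in mechanism [2], a feebly coupled particle is slowly produced by the thermal bath and never equilibrates. Its abundance is set by the ratio of the production rate to the Hubble rate before nucleosynthesis, where the latter has not been measured. Fast-expanding universes [3] and the Randall-Sundrum (RS) and Gauss-Bonnet (GB) braneworlds [4] can shift the required cross section by orders of magnitude.

Bento, Câmara and Seabra [5] treated this as an *inverse* problem for Physics-Informed Neural Networks (PINNs). They considered a power law of exponent $\gamma$, joined to the Hubble law by a switch or by a smooth function, and found numerically the curve in the plane of $\gamma$ and cross section that reproduces $\Omega h^2$. One of the two parameters must be supplied to find the other, as must the position and shape of the transition. Later work extended the method to freeze-out [6], again with a given cosmology, and developed neural solvers for momentum-dependent Boltzmann equations (BEs) [7].

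The DM momentum distribution carries further information. Its standard freeze-in form is well known [8, 9], it can discriminate between production mechanisms [10], and there are methods to reconstruct it from the matter power spectrum [11, 12]. The work closest to ours is by D'Eramo, Lenoci and Sassi [13]. They computed the distribution from decays in specified two-fluid cosmologies, numerically and semi-analytically, and showed that it depends on the history. To our knowledge, it has not been shown that this dependence can be inverted when the coupling and the history are both unknown.

In this work we address two questions:

- ***Forward* problem:** What does an arbitrary expansion history predict? We obtain the curve of Ref. [5] exactly. We also construct polynomials in the DM momentum whose averages equal the moments of the production time.
- ***Inverse* problem:** Can the data fix the interaction strength and the cosmology simultaneously? We prove that they can, give a formula for the cross section, and find the optimal accuracy attainable with finitely many sum rules.

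Section 2 states the assumptions, and Section 3 rewrites the BE as a distribution of production times. Section 4 treats the *forward* problem. We recover the cross section in Section 5.1 and the history in Section 5.2. Section 5.3 extracts the information in the lowest moments, and Section 5.4 quantifies the uncertainty. We conclude in Section 6.

## 2 Freeze-in dark matter in general expansion histories

As in Ref. [5], we assume conserved entropy, a constant number of relativistic degrees of freedom and Maxwell-Boltzmann statistics. DM annihilation and scattering are neglected, and the initial abundance is zero. Let $m$ be a reference mass and $x=m/T$. We write the expansion rate as $H(T)F(x)$, where $H\propto T^2$ is the Standard one. With $S$ the entropy density, the yield obeys

$$
\frac{dY}{dx}=\frac{S(m)}{H(m)}\frac{\langle\sigma v\rangle Y_{\rm eq}^2}{x^2}\,u(x),\qquad u\equiv\frac1F. \tag{1}
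$$

The cosmologies of Ref. [5] are $u=e^{-\gamma\varphi}$, with

$$
\varphi_{\rm switch}=\max\left(0,\ln\frac{x_t}{x}\right),\qquad 
\varphi_{\rm smooth}=\frac1\beta\ln\left[1+\left(\frac{x_t}{x}\right)^\beta\right]. \tag{2}
$$

We allow any *admissible* history, meaning a positive continuous $u$ such that

$$
|u(x)-1|\le K\min(x^{-b},x^{-1})\quad\text{for some }K>0,\ 0<b<1. \tag{3}
$$

This includes Eq. (2) for all $\gamma>-1$ and $\beta\ge1$. It also includes the solutions of the full braneworld Friedmann equations [4]. The RS solution is exactly the smooth case with $\gamma=2$, $\beta=4$. The GB solution has $u\sim x^{-2/3}$ at early times and $u-1=O(x^{-4})$ at late times.

Let $m_\chi$ be the DM mass, $\sigma(s)$ its annihilation cross section and $\mathcal A(s)=2\sqrt{s(s-4m_\chi^2)}\,\sigma(s)$. We call $\mathcal A$ the amplitude. By detailed balance, the distribution of a scalar DM particle obeys

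$$
\frac{df}{dt}=\frac1{2E}\int\frac{d^3p'}{(2\pi)^32E'}\,\mathcal A(s)\,e^{-(E+E')/T}. \tag{4}
$$

Define the comoving momentum $q=p/T$, together with $\epsilon=E/T$, $A=s/(2m_\chi^2)$ and $B=\sqrt{A^2-2A}$. We have $d^3p'/E'=\pi\,dE'ds/p$, and at fixed $s$ the quantity $(E+E')/T$ ranges between $A\epsilon\mp Bq$. Integrating over $E'$ gives

$$
\frac{\partial f}{\partial x}=\frac{x^2u(x)}{16\pi^2mH(m)\,q\epsilon}\int ds\,\mathcal A(s)\,e^{-A\epsilon}\sinh(Bq). \tag{5}
$$

We study two scenarios:

- *Benchmark –* This is the equation solved in Ref. [5], namely Eq. (1) with $m=m_\chi$, a constant $\langle\sigma v\rangle=\sigma_0$ and the non-relativistic $Y_{\rm eq}=m^3(x/2\pi)^{3/2}e^{-x}/S(m)$. We show below that it is exactly the momentum integral of Eq. (5) for $\mathcal A=8m^3\sigma_0/\sqrt s$. We use this amplitude to define its spectrum.

- *Light DM –* This is the limit $m_\chi\to0$ of Eq. (5), appropriate for keV-scale DM produced before nucleosynthesis. We allow any nonzero $\mathcal A\ge0$ that is infrared dominated, in the sense that
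$$
\int ds\,\mathcal A(s)\,s^{-3/2}\left[1+(\sqrt s/m)^{c}\right]<\infty\quad\text{for all }0<c<1. \tag{6}
$$
Locally integrable amplitudes with a threshold and at most logarithmic growth qualify. So does the *decay* of a bath particle of mass $m$, for which $\mathcal A\propto\delta(s-m^2)$.

The unknown interaction strength is the normalization of $\mathcal A$. We measure it by

$$
\lambda\equiv\frac{\langle\sigma v\rangle}{\langle\sigma v\rangle_{\rm Std}}=e^{C-C_{\rm Std}}. \tag{7}
$$

Here $C$ is the logarithmic cross section of Ref. [5], and "Std" denotes the value that gives the observed $\Omega h^2$ when $u=1$.

## 3 Recasting the Boltzmann equation in terms of production times

We begin with the benchmark. Set $\sqrt s=2m\cosh\eta$, $q=x\sinh\vartheta$ and $\epsilon=x\cosh\vartheta$, so that $A\epsilon\mp Bq=\epsilon+x\cosh(2\eta\mp\vartheta)$. The integral in Eq. (5) is then $16m^4\sigma_0$ times

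$$
e^{-\epsilon}\int_{-\infty}^\infty d\eta\,\sinh\eta\;e^{-x\cosh(2\eta-\vartheta)}
=e^{-\epsilon-x}\sinh\frac\vartheta2\,\sqrt{\frac\pi{2x}}. \tag{8}
$$

To evaluate it, we shifted $\eta\to\eta+\vartheta/2$, dropped the odd part and performed the Gaussian integral in $\sinh\eta$.

Let $\kappa=\epsilon-x$ be the kinetic energy in units of $T$. Since $\sinh(\vartheta/2)=\sqrt{\kappa/2x}$ and $q\,dq/\epsilon=d\kappa$,

$$
dY=\frac{m^3\,q^2\,\partial_xf}{2\pi^2S(m)}\,dq\,dx
=\frac{m^6\sigma_0\,xe^{-2x}u(x)\,dx}{8\pi^3S(m)H(m)}\times\frac{\kappa^{1/2}e^{-\kappa}d\kappa}{\Gamma(3/2)}. \tag{9}
$$

Integrating over $\kappa$ returns the benchmark BE, as claimed. Moreover, $\kappa$ is statistically independent of the production time $x$.

For light DM, put $M=\sqrt s/m$ and $\xi=Mx$. As $m_\chi\to0$, we have $e^{-A\epsilon}\sinh(Bq)\to\frac12e^{-q-\xi^2/4q}$. Changing variables from $x$ to $\xi$ at fixed $s$ gives the final spectrum

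$$
q^2f(q)\propto\int_0^\infty d\xi\,\xi^2\,\bar u(\xi)\,e^{-q-\xi^2/4q},\qquad
\bar u(\xi)\equiv\int\nu(dM)\,u(\xi/M), \tag{10}
$$

where $\nu$ is the probability measure proportional to $\mathcal A(s)s^{-3/2}ds$. The $q$ integral of the exponential is $\xi\mathcal K_1(\xi)$, with $\mathcal K_n$ the modified Bessel function.

For the benchmark and for decays we have $\xi=x$ and $\bar u=u$. In general, Eqs. (3) and (6) show that $\bar u$ is continuous and that

$$
|\bar u(\xi)-1|\le K'\xi^{-b},\qquad K'=K\int M^b\,\nu(dM). \tag{11}
$$

Both scenarios now have the same structure. The relic density condition reads

$$
\lambda\int_0^\infty w(\xi)\,\bar u(\xi)\,d\xi=1, \tag{12}
$$

where $w$ is the probability density in Table 1. A relic particle has production variable $\xi$ with density $\lambda w\bar u$. Given $\xi$, its momentum follows a law that depends on neither $\lambda$ nor $u$. We write $\langle\cdot\rangle$ for averages over the relic population and $\mathbb E[\,\cdot\,|\xi]$ for averages at fixed $\xi$. Equation (12) is imposed from now on.

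| | Benchmark | Light DM |
|---|---|---|
| $w(\xi)$ | $4\xi e^{-2\xi}$ | $\frac{2}{3\pi}\xi^3\mathcal K_1(\xi)$ |
| Law of $q$ given $\xi$ | $q^2=\kappa(\kappa+2\xi)$, with $\kappa$ as in Eq. (9) | $e^{-q-\xi^2/4q}\,dq/[\xi\mathcal K_1(\xi)]$ |
| $y\equiv\xi^d$ | $d=1$ | $d=2$ |
| $\mu_n\equiv\int y^nw\,d\xi$ | $(n+1)!/2^n$ | $(2n+1)!!\,(2n+3)!!/3$ |

**Table 1:** Ingredients of the two scenarios. The moments hold for $n\ge-1$, and $\mu_n/\mu_{n-1}\to\infty$ in both cases.

## 4 *Forward* problem: exact abundance and momentum sum rules

We first derive the relation found numerically in Ref. [5]. This step is elementary and holds for any mass and any amplitude with finite Standard yield. Let $w_0(x)\propto\langle\sigma v\rangle Y_{\rm eq}^2/x^2$ have unit integral. Equations (1) and (2) give

$$
C(\gamma)=C_{\rm Std}-\ln\int_0^\infty w_0\,e^{-\gamma\varphi}dx,\qquad
C'=\langle\varphi\rangle>0,\qquad C''=-{\rm Var}\,\varphi<0, \tag{13}
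$$

in the interior of the interval of convergence. The curve is therefore strictly increasing and strictly concave. Because $\varphi_{\rm smooth}>\varphi_{\rm switch}$, the difference $C_{\rm smooth}-C_{\rm switch}$ has the sign of $\gamma$. The trends seen in Ref. [5] thus hold for all $x_t$ and $\beta$.

For the benchmark with a switch, splitting the integral at $x_t$ gives

$$
\frac1\lambda=\frac{\Gamma(2+\gamma)-\Gamma(2+\gamma,2x_t)}{(2x_t)^\gamma}+(1+2x_t)e^{-2x_t}. \tag{14}
$$

The first term is the pre-transition yield of Ref. [5]. As a cross-check, $x_t=1$ and $\gamma=2$ give $1/\lambda=(3-13e^{-2})/2$. With the quoted $C_{\rm Std}=-11.6964$, this is $C=-11.2189$, against the PINN value $-11.2172$. The difference equals the yield offset in the numerical cross-check reported there.

Equation (12) is one condition on a number and a function. The following identities supply infinitely many more. Define

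$$
\text{Benchmark:}\quad P_n(q)=\frac{(n+\frac32)\Gamma(\frac32)}{2^n}\sum_{k=0}^n\binom nk\frac{(-1)^{n-k}\,q^{2k}}{\Gamma(2k-n+\frac52)}, \tag{15}
$$

$$
\text{Light DM:}\quad P_n(q)=(-4)^n\,n!\,q^nL_n^{(1)}(q), \tag{16}
$$

where $L_n^{(1)}$ is a Laguerre polynomial. In both cases $P_0=1$, while $P_1=q^2/3-5/4$ and $P_1=4q^2-8q$, respectively.

**Result 1 (sum rules).** *For every admissible history and every $n\ge0$,*

$$
\langle P_n(q)\rangle=\lambda\int_0^\infty y^n\,w(\xi)\,\bar u(\xi)\,d\xi. \tag{17}
$$

*Proof.* All moments of $q$ are finite by Eq. (11) and Table 1. It therefore suffices to show that $\mathbb E[P_n|\xi]=y^n$.

In the benchmark,

$$
\mathbb E[q^{2k}|\xi]=\sum_{j=0}^k\binom kj\frac{\Gamma(2k-j+\frac32)}{\Gamma(\frac32)}(2\xi)^j. \tag{18}
$$

The coefficient of $(2\xi)^j$ in $2^n\,\mathbb E[P_n|\xi]$ is thus

$$
\left(n+\tfrac32\right)\binom nj\sum_{k=j}^n(-1)^{n-k}\binom{n-j}{k-j}\frac{\Gamma(2k-j+\frac32)}{\Gamma(2k-n+\frac52)}.
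$$

For $j=n$ this equals $1$. For $j<n$, the ratio of gamma functions is a polynomial in $k$ of degree $n-j-1$. The sum is its finite difference of order $n-j$, which vanishes.

For light DM, let $\mathcal Dh=(q^2h)'$. The differential operators $\mathcal D^n$ and $q^{n-1}\partial_q^n\,q^{n+1}$ coincide, since both send $q^\alpha$ to $(\alpha+2)\cdots(\alpha+n+1)\,q^{\alpha+n}$. Rodrigues' formula then gives $P_ne^{-q}=(-4\mathcal D)^ne^{-q}$. We integrate by parts $n$ times, with boundary terms that vanish exponentially:

$$
\int_0^\infty P_n\,e^{-q-\xi^2/4q}dq=\int_0^\infty e^{-q}\,(4q^2\partial_q)^ne^{-\xi^2/4q}\,dq=\xi^{2n}\cdot\xi\mathcal K_1(\xi).\qquad\square
$$

The algebra has classical roots. Equation (18) is a generalized Bessel polynomial [14] with its coefficients reversed. The integration by parts iterates the Stein identity of the generalized inverse Gaussian law [15].

## 5 Solving *inverse* problems with sum rules

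We now treat both $\lambda$ and $u$ as unknown. The data are $\Omega h^2$ and the normalized momentum distribution, or some of its moments.

### 5.1 Determining the cross section without knowing the cosmology

High moments weight late production times, when the expansion is already standard. They should therefore isolate the interaction strength.

**Result 2.** *In both scenarios and for every admissible history,*

$$
\boxed{\ \frac{\langle\sigma v\rangle}{\langle\sigma v\rangle_{\rm Std}}=\lim_{n\to\infty}\lambda_n,\qquad\lambda_n\equiv\frac{\langle P_n(q)\rangle}{\mu_n}.\ } \tag{19}
$$

*If $F\ge1$ everywhere, each $\lambda_n$ is a lower bound on $\lambda$. If $F\le1$ everywhere, each is an upper bound.*

*Proof.* By Eq. (17), $\lambda_n/\lambda$ is the mean of $\bar u$ under the probability density $y^nw/\mu_n$. This gives the two bounds. Equation (11) and Jensen's inequality, applied to $\xi^{-b}=(1/y)^{b/d}$, give

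$$
\left|\frac{\lambda_n}{\lambda}-1\right|\le K'\left(\frac{\mu_{n-1}}{\mu_n}\right)^{b/d}\longrightarrow0.\qquad\square
$$

For light DM, neither $P_n$ nor $\mu_n$ involves the amplitude. For instance, every model satisfying Eq. (6), in every admissible cosmology with $F\ge1$, obeys

$$
\frac{\langle\sigma v\rangle}{\langle\sigma v\rangle_{\rm Std}}\ge\frac4{15}\left(\langle q^2\rangle-2\langle q\rangle\right). \tag{20}
$$

Equations (10) and (11) also show that the normalized light DM spectrum behaves as $\lambda\,q^{3/2}e^{-q}[1+O(q^{-b/2})]/\Gamma(5/2)$ at large $q$. The exponential slope does not depend on the history, so it fixes the conversion between DM velocities and $q$.

### 5.2 Determining the expansion history

With $\lambda$ known, the remaining information in the spectrum fixes the cosmology.

**Result 3.** *Consider the benchmark, or light DM with an amplitude of known shape and unknown normalization. If two pairs $(\lambda,u)$ with admissible histories give the same relic density and the same momentum distribution, then they are equal.*

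*Proof.* By Eq. (17), the data fix all moments of $\lambda w\bar u\,d\xi$ in the benchmark. For light DM they fix all moments of its even extension to the real line. These measures have exponential tails, so their characteristic functions are analytic in a strip and are determined by the moments. Hence the continuous function $\lambda\bar u$ is determined. Result 2 gives $\lambda$, and therefore $\bar u$. This settles the benchmark and decays.

For a general amplitude, Eqs. (3) and (6) justify Fubini's theorem for $b<{\rm Re}\,\zeta<1$:

$$
\int_0^\infty\xi^{\zeta-1}(\bar u-1)\,d\xi=\int M^\zeta\,\nu(dM)\times\int_0^\infty x^{\zeta-1}(u-1)\,dx. \tag{21}
$$

When comparing two histories we use the larger of their values of $b$. The first factor on the right is known, and it is positive for real $\zeta$. The Mellin transform of $u-1$ is therefore fixed on a real interval, and by analyticity on the whole strip. Uniqueness of the Mellin transform determines $u$. $\square$

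Infrared domination cannot simply be dropped. For $\mathcal A\propto s^n$ with $n\ge0$ and a finite initial temperature, the light limit of Eq. (5) gives $f\propto q^{n-1}e^{-q}$ for every history. The shape then contains no cosmological information.

Result 3 also holds at finite $m_\chi$ for decays and for constant $\mathcal A$. In these cases Eqs. (4) and (5) give

$$
f(q)=k(q)\int_0^\infty dx\,v(x)\,\lambda u(x)\,\frac{e^{-A\epsilon}}{\epsilon},\qquad
\frac{e^{-A\epsilon}}\epsilon=\int_0^\infty\frac{d\alpha}{\sqrt{\pi\alpha}}\,e^{-A^2/4\alpha-\alpha\epsilon^2},
$$

with known positive functions $k$ and $v$, and with $A=1$ for constant $\mathcal A$. Since $\epsilon^2=q^2+(m_\chi x/m)^2$, uniqueness of the Laplace transform, used first in $q^2$ and then in $\alpha$, determines $\lambda u$. The limit $u\to1$ separates the two factors.

### 5.3 Power laws and transitions from the lowest moments

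Structure formation is mainly sensitive to the velocity dispersion, that is, to $\langle q^2\rangle$ [9, 13]. We therefore ask what the lowest moments already determine.

Define the local exponent $\gamma(x)=d\ln u/d\ln x$, and assume in this subsection that $\ln u$ is Lipschitz in $\ln x$. The average of the exponent over production events is $\langle\gamma\rangle=\lambda\int\xi\,\bar u'w\,d\xi$. Integrating by parts gives $\langle\gamma\rangle=-\langle(\xi w)'/w\rangle$.

In the benchmark, $(\xi w)'/w=2-2\xi$ and $\mathbb E[q^2|\xi]=15/4+3\xi$. For light DM, $(\xi w)'/w=5-\xi\mathcal K_2/\mathcal K_1=5-2\,\mathbb E[q|\xi]$. It follows that

$$
\langle\gamma\rangle=\tfrac23\langle q^2\rangle-\tfrac92\quad\text{(benchmark)},\qquad
\langle\gamma\rangle=2\langle q\rangle-5\quad\text{(light DM)}. \tag{22}
$$

A single moment thus measures the mean exponent, whatever the cross section and the transition. For production entirely during kination, $\gamma=1$, we get $\langle q\rangle=3$. This agrees with the spectrum $f\propto e^{-q}$ found in Ref. [13].

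Next let $g(\xi)=\mathbb E[q^2|\xi]$. This function is strictly increasing. In the benchmark it is linear, and for light DM $dg/d(\xi^2)=-\frac14{\rm Cov}(q^2,1/q\,|\,\xi)>0$.

**Result 4.**

*(a) Consider the benchmark or a decay, in either family of Eq. (2) with $x_t$ and $\beta$ fixed. Then $\Omega h^2$ and $\langle q^2\rangle$ determine both $C$ and $\gamma$.*

*(b) In either scenario, consider an admissible $u\not\equiv1$ with $0\le\gamma(x)\le\gamma_*$. Let $u_*$ be the switch history of exponent $\gamma_*$ whose transition point $x_*$ is fixed by $\lambda\int wu_*\,d\xi=1$. Then*

$$
\langle q^2\rangle\le Q(\lambda)\equiv\lambda\int_0^\infty g\,w\,u_*\,d\xi. \tag{23}
$$

*The function $Q$ is strictly increasing, so $\langle q^2\rangle$ bounds the cross section from below. If instead $-1<\gamma_*\le\gamma(x)\le0$, the inequality is reversed and gives an upper bound. Equality is attained by $u=u_*$ in the benchmark and for decays.*

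*Proof.* (a) We have $d\langle q^2\rangle/d\gamma=-{\rm Cov}(g,\varphi)>0$, because $g$ is strictly increasing and $\varphi$ is non-increasing and non-constant. Hence $\langle q^2\rangle$ fixes $\gamma$, and Eq. (13) fixes $C$.

(b) We use a single-crossing argument [16]. By Eq. (10), $\bar u$ inherits two properties from $u$: it satisfies $\bar u\le1$, and $\xi^{-\gamma_*}\bar u$ is non-increasing. Since $\bar u\not\equiv1$, we have $\lambda>1$. The integral $\int wu_*$ decreases strictly and continuously from $1$ to $0$ as $x_*$ grows, so $x_*$ exists and is unique.

Let $D=u_*-\bar u$, so that $\int wD=0$. For $\xi\ge x_*$ we have $D\ge0$, while for $\xi\le x_*$ the ratio $\bar u/u_*$ is non-increasing. Either $D\equiv0$, or there is a point $\xi_0$ with $D\le0$ before it and $D\ge0$ after it. Therefore

$$
Q(\lambda)-\langle q^2\rangle=\lambda\int_0^\infty[g(\xi)-g(\xi_0)]\,D\,w\,d\xi\ge0.
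$$

Raising $x_*$ multiplies $u_*$ by a non-constant, non-decreasing function bounded by $1$. This raises both $\lambda$ and the mean of $g$, so $Q$ is strictly increasing.

For $\gamma_*<0$, we have $\bar u\ge1$, the function $\xi^{-\gamma_*}\bar u$ is non-decreasing, and $\int wu_*$ grows from $1$ to $\infty$. The signs of $D$ are reversed, and raising $x_*$ lowers both $\lambda$ and the mean of $g$. $\square$

The switch function was used in Refs. [4, 5] as an approximation. Result 4 shows that it is also extremal: among the fast-expanding histories in (b), it gives the warmest DM at fixed cross section.

### 5.4 Finitely many moments: optimal uncertainty on the cross section

The Bayesian uncertainty of Ref. [5] refers to a fixed cosmology. Here we quantify the uncertainty that comes from not knowing the cosmology, for the benchmark and for decays.

Let $\mathcal U_X$ be the set of admissible histories with

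$$
u=1\ \text{ for }x\ge X,\qquad|u-1|\le X/x\ \text{ for }x<X. \tag{24}
$$

It contains every switch history with $\gamma>-1$ and $x_t\le X$. The data are $\Omega h^2$ and $\langle P_1\rangle,\dots,\langle P_N\rangle$. In the benchmark, the latter are equivalent to $\langle q^2\rangle,\dots,\langle q^{2N}\rangle$.

Set $\tau=X^d$ and

$$
r_N\equiv\frac{(\tau/4)^N}{\mu_N}=
\begin{cases}\dfrac{(X/2)^N}{(N+1)!}&\text{benchmark},\\[3mm]\dfrac{3\,(X/2)^{2N}}{(2N+1)!!\,(2N+3)!!}&\text{decay}.\end{cases} \tag{25}
$$

We combine the sum rules so that their weight is small on $x<X$. Let $V_j(y)=U_j(2y/\tau-1)$, where $U_j$ is the Chebyshev polynomial of the second kind. The polynomial $\Pi(y)=(\tau/4)^NV_N(y)=\sum_k\pi_ky^k$ is monic, with all its roots in $(0,\tau)$. Our estimator is

$$
\hat\lambda_N=\frac{\sum_{k=0}^N\pi_k\langle P_k\rangle}{\sum_{k=0}^N\pi_k\,\mu_k}. \tag{26}
$$

**Result 5.** *Let $\Lambda=4X^2$ for the benchmark and $\Lambda=X^3/3\pi$ for a decay.*

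*(a) If $\Lambda r_N<e^{-2X}$, then for every $u\in\mathcal U_X$,*

$$
\left|\frac{\hat\lambda_N}\lambda-1\right|\le\frac{\Lambda r_N}{e^{-2X}-\Lambda r_N}. \tag{27}
$$

*(b) There is a constant $c_X>0$, independent of $N$, such that every estimator based on the same data has relative error at least $c_Xr_N$ for some $u\in\mathcal U_X$.*

*(c) If the moments of $q$ are known with relative error $\Delta$, a suitable choice of $N$ recovers $\lambda$ with relative error at most $\Delta^{1-o(1)}$ as $\Delta\to0$, uniformly on $\mathcal U_X$.*

The proof uses the classical $L^1$ extremal polynomials [16] and the two-point argument of optimal recovery [17]. Let $\omega(y)$ be the density of $y$ under $w$. It equals $4ye^{-2y}$ in the benchmark and $y\mathcal K_1(\sqrt y)/3\pi$ for a decay. On $[0,\tau]$ we write $y=\tau(1+\cos\theta)/2$, so that $V_j=\sin[(j+1)\theta]/\sin\theta$ and

$$
\int_0^\tau|V_j|\,dy=\tau,\qquad\int_0^\tau V_i\sin[(j+1)\theta]\,dy=\frac{\pi\tau}4\delta_{ij}. \tag{28}
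$$

*Proof of (a).* By Eq. (17),

$$
\frac{\hat\lambda_N}\lambda-1=\frac{\int_0^\tau\Pi\,(u-1)\,\omega\,dy}{\int_0^\infty\Pi\,\omega\,dy}.
$$

On $(0,\tau)$, both $\omega$ and $\omega|u-1|$ are at most $\omega X/x\le\Lambda/\tau$, where for decays we used $x\mathcal K_1(x)\le1$. By Eq. (28), the numerator is at most $\Lambda r_N\mu_N$ in modulus. The same holds for the part of the denominator with $y<\tau$.

For $y>\tau$ we have $\Pi\ge(y-\tau)^N\ge(x-X)^{dN}$. The function $e^{2x}w(x)$ is increasing. For decays this follows from $(xe^x\mathcal K_1)'=xe^x(\mathcal K_1-\mathcal K_0)>0$. Hence

$$
\int_\tau^\infty\Pi\,\omega\,dy\ge\int_0^\infty x^{dN}w(x+X)\,dx\ge e^{-2X}\mu_N,
$$

and Eq. (27) follows.

*Proof of (b).* We construct a history that the data cannot distinguish from Standard cosmology. For a polynomial $R$, let $\ell(R)=\int_0^\infty R\,\omega\,dy/y$. Define

$$
h(y)=\frac4{\pi\tau}\sum_{j=0}^{N+1}\ell(V_j)\sin[(j+1)\theta],\qquad
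\psi(y)=\frac{y\,h(y)}{\omega(y)}\quad(0<y\le\tau), \tag{29}
$$

and $\psi=0$ for $y>\tau$. The function $\psi$ is continuous because $h(\tau)=0$. By Eq. (28), $\int_0^\tau hR\,dy=\ell(R)$ whenever $\deg R\le N+1$. Taking $R=y^{k+1}$ gives

$$
\int_0^\infty y^k\,\psi\,\omega\,dy=\mu_k,\qquad0\le k\le N. \tag{30}
$$

In particular, $\sup|\psi|\ge1$. Put $\delta=1/(2\sup|\psi|)$ and $\tilde u=1-\delta\psi$. This history belongs to $\mathcal U_X$. By Eqs. (12), (17) and (30), it has $\lambda=1/(1-\delta)$ and $\langle P_k\rangle=\mu_k$ for all $k\le N$. Standard cosmology has the same data with $\lambda=1$. Any estimate therefore has relative error at least $\delta/2$ in one of the two cases.

It remains to bound $\delta$ from below. The roots of $V_j$ lie in $(0,\tau)$, so $|V_j(y)|\le(4/\tau)^j\max(y,\tau)^j$ for $y\ge0$. Consequently,

$$
|\ell(V_j)|\le(4/\tau)^j\mu_{j-1}+4^j\mu_{-1}.
$$

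Since $\mu_j/\mu_{j-1}\to\infty$, the sum over $j\le N+1$ is at most an $N$-independent multiple of $(4/\tau)^{N+1}\mu_N=4/(\tau r_N)$. Finally, $y/\omega$ is bounded on $(0,\tau]$. Thus $\sup|\psi|=O(1/r_N)$, which gives $\delta/2\ge c_Xr_N$.

*Proof of (c).* Below, $c$ denotes constants that depend only on $X$. Table 1 and $u\le1+X/x$ give $\langle e^{q/2}\rangle\le c\lambda$, where in the benchmark we use $q\le\kappa+x$. Hence $\langle q^l\rangle\le c\lambda\,2^l\,l!$.

Write $P_k=\sum_{l\le2k}p_{kl}q^l$. For $0\le j\le k$, we use $(2j)!/|\Gamma(2j-k+\frac52)|\le(2k+2)^k$ in Eq. (15). In Eq. (16), we use $|p_{k,k+j}|=4^kk!\binom{k+1}{j+1}/j!$ and $(k+j)!/j!\le(2k)^k$. Both cases give $\sum_l|p_{kl}|\,2^l\,l!\le c^k\mu_k$.

We also have $|\pi_k|\le\binom Nk\tau^{N-k}$ and $\mu_k\le\mu_N$. By the proof of (a), the denominator of Eq. (26) exceeds $e^{-2X}\mu_N/2$ for large $N$. The total relative error is then at most $c\,r_N+c^N\Delta$. Choose the smallest $N$ beyond which $r_N\le\Delta$. Since $r_N$ decays factorially, $N=o(\ln(1/\Delta))$, and the claim follows. $\square$

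As an illustration, take the benchmark with $x_t=X=1$, the regime in which Ref. [5] compared transition functions. By Eq. (14), the relic density alone allows $0.47\lesssim\lambda\lesssim2.46$ among admissible switch histories. With five exact moments, $\Lambda r_5=1/5760$. Equation (27) then fixes the cross section to $0.13\%$ for every history in $\mathcal U_1$.

## 6 Conclusions and outlook

The relic density confines the freeze-in cross section and the power-law exponent to a curve, which Ref. [5] obtained numerically and Eq. (13) gives exactly. For the benchmark and for decays, the velocity dispersion selects a single point on that curve. The full momentum distribution makes the power-law ansatz unnecessary, since it determines both the cross section and the whole expansion history. For light DM this holds with the full pair-production collision integral and includes the exact RS and GB expansion laws, two extensions proposed in Ref. [5].

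With finitely many sum rules, the error on the cross section decreases factorially. The rate is optimal on $\mathcal U_X$, so it also limits any neural or Bayesian method that uses the same data.

Several limitations remain. Present observations only bound the DM velocity dispersion from above, so our results describe what a measurement would determine. Such a measurement is conceivable for light DM, but not for the benchmark at $m=100$ GeV. We have not included entropy injection, a varying number of degrees of freedom, quantum statistics or thermal masses. Our error estimates concern the cross section, while for the history we proved only uniqueness. Uniqueness for an arbitrary amplitude at finite DM mass is left open.

A natural next step is to combine the sum rules with reconstructions of the DM spectrum from the matter power spectrum [11, 12]. They can also serve as exact tests of numerical Boltzmann solvers before the omitted effects are added.
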